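\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}

\begin{document}

\title{Sharp higher-order energy conditions, statefinders, and sudden singularities without symmetry.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how strong a higher-order energy condition must be in order to forbid a sudden singularity, assuming no symmetry, equation of state or series expansion. If the metric and its first time derivative stay continuous and spatially smooth, then a single bound on the $n$th time derivative of the stress by the power $(n+1)/s$ of the $s$th derivative of the energy density, $1\le s\le n$, keeps the curvature and its first $n$ covariant derivatives finite. No larger power does so. For flat and open expanding Friedmann universes we turn the higher-order dominant energy conditions into numerical bounds on all statefinders. We also prove that matter obeys the conditions of all orders, for every non-negative cosmological constant, if and only if it is a positive mixture of fluids with constant barotropic indices $-1\le w\le1$. This gives the exact range of the statefinders of a flat universe filled with such matter.
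\end{abstract}

\maketitle

Supernova distances \cite{supernovae} show that the cosmic expansion accelerates, and recent measurements of baryon acoustic oscillations \cite{desi} suggest that the equation of state of the dark energy may evolve. Since this equation of state is unknown, it is useful to describe the expansion by dimensionless derivatives of the scale factor, the {\it statefinders} \cite{jerk}, and to restrict the matter only by inequalities between its energy density $\varrho$ and its pressure $p$.

The classical energy conditions \cite{he} leave room for sudden future (SF) singularities, at which the scale factor, the expansion rate and $\varrho$ are finite \cite{barrow04}. The dominant energy condition removes those in which $p$ diverges \cite{lake}, but it allows a divergence in a time derivative $p^{(n)}$ \cite{barrow041,BT}. To remove these too, Barrow and Tsagas \cite{BT} suggested conditions of the form $p^{(n)}<C\varrho^{(s)}$ with $s\le n$. D\c{a}browski \cite{D05} introduced the higher-order dominant energy conditions $\varrho^{(n)}\pm p^{(n)}>0$, expressed them through statefinders for $n\le3$, and observed that they fail when the corresponding statefinder of Barrow's power-law Friedmann model blows up.

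Later work enlarged the class of singular solutions. Catto\"en and Visser \cite{CV05} classified the Friedmann singularities described by generalized power series and tested the classical energy conditions on them. There are anisotropic \cite{BT} and inhomogeneous \cite{sfs1} examples, and Barrow, Cotsakis and Tsokaros \cite{BCT} constructed a series solution with the nine free functions of a general solution. New Friedmann models and their classical energy conditions were studied recently in \cite{DV}. These results rest on a symmetry or on a prescribed form of the metric near the singularity. Continuation theorems which prescribe no such form are known for homogeneous models with specified matter \cite{rendall} and for vacuum \cite{KR}, but they use a closed system of evolution equations, which is not available here. To our knowledge it has not been established whether higher-order energy conditions exclude SF singularities in general, how far they can be weakened, or what matter obeys all of them.

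In this paper we address these questions. The main result, statement (A) below, extends the link found in \cite{D05} to every order and to spacetimes without symmetry, and gives the optimal exponents in a condition which excludes SF singularities. Statement (B) gives numerical bounds on the Friedmann statefinders, and statement (C) identifies the matter which obeys the whole hierarchy. The idea behind (A) comes from the Bernstein--Nagumo growth conditions for ordinary differential equations \cite{nagumo}, while (C) relies on classical theorems about Laplace transforms and moments \cite{widder,moments}.

With $8\pi G=c=1$, the Friedmann equations for the scale factor $a(t)$ and the Hubble parameter $H=\dot a/a$ are
\be
\label{fried}
\varrho=3H^2+\frac{3K}{a^2}~,\qquad
\dot H=\frac{K}{a^2}-\frac{\varrho+p}{2}~,\qquad
\dot\varrho=-3H(\varrho+p)~,
\ee
where $K=0,\pm1$. We use the statefinders with the signs of \cite{D05},
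\be
\label{xr}
x_r=(-1)^{r+1}\frac{a^{(r)}}{aH^r}~,
\ee
so that $x_2=q$ is the deceleration parameter, $x_3=j$ is the jerk and $x_4=k$ is the kerk (minus the snap).

A general spacetime will be written in synchronous coordinates,
\be
\label{metric}
ds^2=-dt^2+\gamma_{ij}(t,y)\,dy^idy^j~,\qquad
\theta_{ij}=\frac12\partial_t\gamma_{ij}~.
\ee
We take it to be smooth on $[t_0,t_s)\times Q$, where $t_s$ is finite and $Q$ is a closed coordinate cube, which may be small. The energy-momentum tensor $T$ is arbitrary. The geodesic observers $u=\partial_t$ measure the energy density $\varrho=T(u,u)$ and the stress $S_{ij}=T_{ij}$. We put $\varrho^{(n)}=\partial_t^n\varrho$ and $S^{(n)}=\nabla_u^nS$, where
\be
\label{nabla}
(\nabla_uS)_{ij}=\partial_tS_{ij}-\theta_i{}^lS_{lj}-\theta_j{}^lS_{il}~.
\ee
Let $|S^{(n)}|$ be the largest modulus of an eigenvalue of $S^{(n)}$ with respect to $\gamma$. In a Friedmann universe $|S^{(n)}|=|p^{(n)}|$. By the {\it dominant energy condition of order $n$} we mean
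\be
\label{En}
E_n:\qquad |S^{(n)}|\le|\varrho^{(n)}|~.
\ee
It holds whenever $\nabla_u^nT$ or $-\nabla_u^nT$ obeys the ordinary dominant energy condition \cite{he}. In particular, it follows from the condition of order $n$ in \cite{D05}.

A singularity is sudden if the metric and the expansion stay regular. We express this by two assumptions:
\begin{itemize}
\item[(S1)] $\gamma_{ij}$ and $\theta_{ij}$ extend continuously to $[t_0,t_s]\times Q$, and $\gamma_{ij}$ is positive definite there;
\item[(S2)] each purely spatial derivative $\partial^\alpha\theta_{ij}$ is bounded on $[t_0,t_s)\times Q$.
\end{itemize}
By integration in time, each $\partial^\alpha\gamma_{ij}$ is then bounded as well. For a Friedmann universe these assumptions say only that $a$ has a positive finite limit and $\dot a$ has a finite limit. In every Bianchi model (S2) follows from (S1). Both hold near the singularity for any truncation of the series of \cite{BCT} with smooth coefficients. We say that there is an SF singularity {\it of order at most $n$} if some component of the Riemann tensor, or of one of its first $n$ covariant derivatives, is unbounded. By (S1) it does not matter whether we use coordinate components or an orthonormal frame containing $u$.

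The quantity which controls such a singularity is
\be
\label{X}
X(t)=\max_{i,j}\ \max_{[t_0,t]\times Q}|\partial_t^{n+1}\theta_{ij}|~.
\ee
It is non-decreasing, so it is either bounded or tends to infinity as $t\to t_s$. The difficulty in the absence of symmetry is that the field equations contain mixed space and time derivatives, which are not bounded directly by (S2) or by an energy condition. We therefore begin by proving an estimate of Gagliardo--Nirenberg type for them.

Let $\|\cdot\|_r$ be the $C^r(Q)$ norm, and let $C$ denote constants which do not depend on time or on the step sizes used below. We use the standard inequality \cite{interp}
\be
\label{interp}
\|v\|_r\le C\,\|v\|_0^{1-r/M}\,\|v\|_M^{r/M}~,\qquad 0\le r\le M~.
\ee
Fix integers $1\le s\le n$ and $r\ge1$, and put $M=r(n+2)$ and $\sigma=r/M=1/(n+2)$. For a component $f$ of $\theta_{ij}$ define
\be
\omega(\lambda)=\sup_{|t'-t''|\le n\lambda}\|f(t')-f(t'')\|_M~.
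\ee
This is bounded by (S2). It tends to zero with $\lambda$, by the uniform continuity of $f$ and by (\ref{interp}) applied between the orders $0$ and $2M$.

Take any $\lambda>0$ such that
\be
\label{lambda}
2n\lambda\le t-t_0~,\qquad \lambda^{n+1}X(t)\le1~.
\ee
Given $t'\in[t_0,t]$, choose the sign for which $t'\pm n\lambda$ lies in $[t_0,t]$. Let $c_0,\dots,c_n$ solve the Vandermonde system $\sum_bc_b\,b^{\,d}=s!\,\delta_{ds}$, $d=0,\dots,n$, and form the difference quotients
\be
A_m=(\pm\lambda_m)^{-s}\sum_{b=0}^nc_b\,f(t'\pm b\lambda_m)~,\qquad
\lambda_m=2^{-m}\lambda~,\quad m=0,1,\dots
\ee
Taylor's formula and (\ref{lambda}) give the first of the following bounds, and $\sum_bc_b=0$ gives the second:
\bea
\label{A0}
\|A_m-\partial_t^sf(t')\|_0&\le&C\lambda_m^{n+1-s}X(t)\le C\lambda_m^{-s}\,2^{-m(n+1)}~,\\
\label{AM}
\|A_m\|_M&\le&C\lambda_m^{-s}\,\omega(\lambda)~.
\eea
Now apply (\ref{interp}) to $A_{m+1}-A_m$. Since $(n+1)(1-\sigma)=n+\sigma$, we get
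\be
\|A_{m+1}-A_m\|_r\le C\lambda^{-s}\,\omega(\lambda)^\sigma\,2^{-m(n+\sigma-s)}~.
\ee
This is summable in $m$ because $s\le n$. Hence $A_m$ converges in $C^r(Q)$, and by (\ref{A0}) its limit is $\partial_t^sf(t')$. Adding the bound (\ref{AM}) for $A_0$, and using $\omega\le C\omega^\sigma$, we obtain
\be
\label{mixed}
\|\partial_t^sf(t')\|_r\le C\lambda^{-s}\,\omega(\lambda)^\sigma
\qquad\mbox{for all }t'\in[t_0,t]~.
\ee
If $X$ is bounded, one fixed $\lambda$ satisfies (\ref{lambda}) for all $t$ near $t_s$, so every $\partial_t^s\partial^\alpha\theta_{ij}$ with $s\le n$ is bounded. If $X\to\infty$, we may take $\lambda=X(t)^{-1/(n+1)}$ for $t$ near $t_s$, and then
\be
\label{littleo}
\max_{[t_0,t]\times Q}|\partial_t^s\partial^\alpha\theta_{ij}|
=o\left(X(t)^{s/(n+1)}\right)~,\qquad 1\le s\le n~.
\ee
Note that the spatial derivatives do not change the power of $X$.

To apply this, consider polynomials in $\gamma^{ij}$, in $\gamma_{ij}$ and its spatial derivatives, and in $\theta_{ij}$ and all its derivatives. Define the {\it weight} of a monomial as the total number of time derivatives acting on its factors $\theta_{ij}$, and write $W_s$ for any such polynomial of weight at most $s$. A spatial derivative of a $W_s$ is a $W_s$. A time derivative is a $W_{s+1}$, because $\partial_t\gamma_{ij}=2\theta_{ij}$ and $\partial_t\gamma^{ij}=-2\theta^{ij}$. Every $W_0$ is bounded. For $1\le s\le n$ every $W_s$ is bounded if $X$ is bounded, while for $X\to\infty$ multiplication of the estimates (\ref{littleo}) gives
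\be
\label{W}
\max_{[t_0,t]\times Q}|W_s|=o\left(X(t)^{s/(n+1)}\right)~.
\ee

The Hamiltonian constraint and the evolution equations for (\ref{metric}) read
\bea
\label{ham}
2\varrho&=&{\cal R}+\theta^2-\theta_{ij}\theta^{ij}~,\\
\label{evol}
S_{ij}-\frac12\gamma_{ij}\left({\rm tr}\,S-\varrho\right)&=&
\partial_t\theta_{ij}+{\cal R}_{ij}+\theta\,\theta_{ij}-2\theta_{il}\theta^l{}_j~,
\eea
where ${\cal R}_{ij}$ is the Ricci tensor of $\gamma$, and ${\cal R}$ and $\theta$ are traces. Thus $\varrho=W_0$ and $S_{ij}-\frac12\gamma_{ij}{\rm tr}\,S=\partial_t\theta_{ij}+W_0$. We differentiate these relations with (\ref{nabla}), using $\nabla_u\gamma=0$, and find
\bea
\label{rhos}
\varrho^{(s)}&=&W_s~,\\
\label{Sn}
S^{(n)}_{ij}-\frac12\gamma_{ij}\,{\rm tr}\,S^{(n)}&=&\partial_t^{n+1}\theta_{ij}+W_n~.
\eea
The map $Y\mapsto Y-\frac12\gamma\,{\rm tr}\,Y$ has the bounded inverse $Y\mapsto Y-\gamma\,{\rm tr}\,Y$. Therefore
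\be
P(t)=\max_{[t_0,t]\times Q}|S^{(n)}|
\ee
is bounded if $X$ is bounded. If $X\to\infty$, then $W_n=o(X)$, and so $X/C\le P\le CX$ near $t_s$. Together with (\ref{W}) and (\ref{rhos}) this yields
\be
\label{rate}
\max_{[t_0,t]\times Q}|\varrho^{(s)}|^{(n+1)/s}=o\left(P(t)\right)~,\qquad 1\le s\le n~.
\ee

The curvature is treated in the same way. We have $R_{0i0j}=-\partial_t\theta_{ij}+W_0$. The components $R_{0ijl}$ and $R_{ijlm}$ are of type $W_0$ by the Codazzi and Gauss equations, and so are the Christoffel symbols. By induction, each covariant component of the $s$th covariant derivative of the Riemann tensor is a constant multiple of a component of $\partial_t^{s+1}\theta_{ij}$ plus a $W_s$. All these components with $s\le n$ are bounded if $X$ is bounded. Conversely, $(\nabla_u^nR)_{0i0j}=-\partial_t^{n+1}\theta_{ij}+W_n$ is unbounded if $X$ is unbounded.

Statefinders are obtained by inserting in (\ref{xr}) the directional scale factor $a_\xi=(\gamma_{ij}\xi^i\xi^j)^{1/2}$, where $\xi\neq0$ has constant components. Since $\dot a_\xi=\theta_{ij}\xi^i\xi^j/a_\xi$, we have
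\be
a_\xi^{(n+2)}=a_\xi^{-1}\,\xi^i\xi^j\,\partial_t^{n+1}\theta_{ij}+W_n~,
\ee
where the coefficients of $W_n$ may now contain the bounded factor $1/a_\xi$. A symmetric tensor is determined by its quadratic form on the three coordinate vectors and their pairwise sums. So $X$ is unbounded exactly when some $a_\xi^{(n+2)}$ is unbounded. If $\theta_{ij}$ is positive definite at $t_s$, then $\dot a_\xi/a_\xi$ lies between positive constants near $t_s$, and the same criterion applies to $x_{n+2}$. We have proved the following.

{\bf (A)} {\it Assume (S1) and (S2), and let $n\ge0$. There is an SF singularity of order at most $n$ if and only if $S^{(n)}$ is unbounded, and in that case (\ref{rate}) holds. If $\theta_{ij}$ is positive definite at $t_s$, this happens if and only if the statefinder $x_{n+2}$ of some direction is unbounded as $t\to t_s$. Consequently, if the single condition}
\be
\label{main}
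|S^{(n)}|\le C\left(1+\sum_{s=1}^n|\varrho^{(s)}|^{(n+1)/s}\right)
\ee
{\it holds on $[t_0,t_s)\times Q$ for some constant $C$, then the Riemann tensor and its first $n$ covariant derivatives are bounded.}

Indeed, at a singularity (\ref{main}) and (\ref{rate}) would give $P\le C+o(P)$ with $P\to\infty$. No energy condition of lower order is needed. Condition (\ref{main}) follows from $E_n$, and from each two-sided version $|S^{(n)}|\le C|\varrho^{(s)}|$, $0\le s\le n$, of the conditions of \cite{BT}. It is much weaker than these: for $n=1$ in a Friedmann universe it asks only for $|\dot p|\le C(1+\dot\varrho^2)$. If it holds for infinitely many $n$, then all derivatives of $\gamma_{ij}$ are bounded and the metric extends smoothly to $t=t_s$.

Three examples show that (A) is sharp. Write $\tau=t_s-t$. First, {\it none of the exponents in (\ref{main}) can be increased}. The flat Friedmann model with
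\be
H=1+\tau^\epsilon~,\qquad \varrho=3(1+\tau^\epsilon)^2~,\qquad
p=2\epsilon\tau^{\epsilon-1}-\varrho~,\qquad 0<\epsilon<1~,
\ee
obeys (S1) and (S2) and has $p\to\infty$. For $1\le s\le n$, the quantities $|\varrho^{(s)}|$ and $|p^{(n)}|$ are asymptotic to positive multiples of $\tau^{\epsilon-s}$ and $\tau^{\epsilon-n-1}$. Given $\beta>(n+1)/s$, choose $\epsilon$ so small that $(n+1-\epsilon)/(s-\epsilon)\le\beta$. Then this singular model satisfies $|p^{(n)}|\le C|\varrho^{(s)}|^\beta$ near $t_s$.

Second, {\it neither conditions of lower order nor one-sided conditions suffice}. Take $K=0$, $t_s>0$ and
\be
H=\frac{2}{3t}+(-1)^{n+1}\tau^{n+1/2}~.
\ee
Here $p^{(n)}\to-\infty$. On the other hand, the $\varrho^{(s)}$ with $s\le n$ tend to their non-zero values for dust, and the $p^{(s)}$ with $s<n$ tend to zero. So $E_0,\dots,E_{n-1}$ hold near $t_s$, as does any bound $p^{(n)}<C\varrho^{(s)}$ with $s\le n$.

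Third, {\it assumption (S2) cannot be omitted}. Consider the vacuum plane wave with $\gamma_{ij}={\rm diag}(F^2,G^2,1)$, where $F$ and $G$ depend on $v=t-y^3$ and
\be
\frac{F''}{F}=-\frac{G''}{G}=(t_s-v)^{-1/2}~.
\ee
The right-hand side is integrable, so there are solutions which are $C^1$ up to $v=t_s$ and equal to $1$ there. For $0\le y^3\le\delta$ and $t_s-\delta\le t<t_s$, with $\delta$ small, (S1) and all the $E_n$ hold, but $R_{0101}=-FF''$ is unbounded.

Now we return to Friedmann universes, where the conditions $E_n$ give explicit bounds at each instant. Let $K\le0$, $H>0$ and $\varrho\ge0$. Put $D=-d/dt$ and $\eta_r=D^rH/H^{r+1}$. The $\eta_r$ are polynomials in the statefinders \cite{D05}:
\be
\label{eta}
\eta_0=1~,\quad \eta_1=q+1~,\quad \eta_2=j+3q+2~,\quad
\eta_3=k+4j+3q(q+4)+6~.
\ee
With $\kappa=-K/a^2\ge0$, equations (\ref{fried}) give
\bea
\label{sys}
&&D\varrho=3H(\varrho+p)~,\qquad D\kappa=2H\kappa~,\qquad
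DH=\frac{\varrho+p}{2}+\kappa~,\\
\label{upper}
&&3H^2-DH=\frac{\varrho-p}{2}+2\kappa~.
\eea
Assume $E_0,\dots,E_n$ at a given instant. Suppose that for some $s\le n$ the derivatives $D^b\varrho$, $D^b\kappa$ and $D^bH$ are non-negative for all $b\le s$, as is the case for $s=0$. Then $E_b$ gives $D^b(\varrho\pm p)\ge0$ for $b\le s$. The Leibniz rule applied to (\ref{sys}) shows that $D^{s+1}\varrho$, $D^{s+1}\kappa$ and $D^{s+1}H$ are non-negative, which continues the induction. Applying $D^s$ to (\ref{upper}) we also get $D^{s+1}H\le3D^s(H^2)$. Hence
\be
\label{rec}
0\le\eta_{s+1}\le3\sum_{b=0}^s\binom{s}{b}\eta_b\,\eta_{s-b}~,\qquad 0\le s\le n~.
\ee
For $K=0$ these two inequalities are the same as $D^s(\varrho\pm p)\ge0$. Induction in (\ref{rec}) gives $\eta_r\le3^rr!$ for $r\le n+1$, with equality for the stiff fluid, $H=1/(3t)$. The statefinders follow from the formal Taylor series of $a(t-z/H)/a(t)$,
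\be
1-\sum_{r\ge1}x_r\frac{z^r}{r!}=\exp\left(-\sum_{r\ge0}\eta_r\frac{z^{r+1}}{(r+1)!}\right)~.
\ee
Up to the order $z^{n+2}$, the moduli of its coefficients are at most the coefficients of $\exp[\sum_r3^rz^{r+1}/(r+1)]=(1-3z)^{-1/3}$. This proves the next statement.

{\bf (B)} {\it Let $K\le0$, and suppose that $H>0$, $\varrho\ge0$ and $E_0,\dots,E_n$ hold at some instant. At that instant $(-1)^s\varrho^{(s)}\ge|p^{(s)}|$ for $s\le n$, the inequalities (\ref{rec}) hold, and}
\be
0\le\eta_r\le3^rr!\quad(r\le n+1)~,\qquad
|x_r|\le1\cdot4\cdot7\cdots(3r-2)\quad(r\le n+2)~.
\ee
{\it For $K=0$ the inequalities (\ref{rec}) are also sufficient for $E_0,\dots,E_n$.}

Expansion thus forces the signs to alternate, so the conditions of odd order in \cite{D05} have to be reversed for an expanding universe. The best bounds on individual statefinders can be read from (\ref{rec}). By (\ref{eta}), $j=\eta_2-3\eta_1+1$ and $k=\eta_3-4\eta_2-3\eta_1^2+6\eta_1-1$. The constraints are $0\le\eta_1\le3$, $0\le\eta_2\le6\eta_1$ and $0\le\eta_3\le6(\eta_1^2+\eta_2)$. Optimizing in $\eta_3$, then $\eta_2$, then $\eta_1$, we find that $E_0$, $E_1$ and $E_2$ successively give
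\be
\label{ranges}
-1\le q\le2~,\qquad -8\le j\le10~,\qquad -82\le k\le80~.
\ee
The first range is the familiar consequence of the dominant energy condition (see \cite{CV08} for bounds of that order). All six limits are attained, since in a flat model the $\eta_r$ may be prescribed freely at one instant.

Next we ask which matter obeys the conditions of {\it all} orders. We describe the matter by a smooth function $\varrho(a)>0$ on a half-line $a>a_0$. With $\Delta=-a\,d/da$, the conservation law fixes its pressure through
\be
\label{cons}
\Delta\varrho=3(\varrho+p)~.
\ee
If the $E_n$ are to be properties of the matter, they should persist when a cosmological constant $\Lambda\ge0$ is added to the field equations. We therefore consider the expanding solutions with
\be
\label{HL}
H^2=\frac{\varrho(a)+\Lambda}{3}-\frac{K}{a^2}~,\qquad D=H\Delta~.
\ee

Suppose that all the $E_n$ hold for $a>a_0$, for $K=0$ and for arbitrarily large values of $\Lambda$. At fixed $a$, the function $(3/\Lambda)^{1/2}H=(1+\varrho/\Lambda)^{1/2}$ tends to $1$ as $\Lambda\to\infty$, and its derivatives in $a$ tend to $0$. Hence $(3/\Lambda)^{n/2}D^nf\to\Delta^nf$ for every smooth $f(a)$, and $E_n$ gives $|\Delta^np|\le|\Delta^n\varrho|$. Starting from $\varrho>0$ and using (\ref{cons}), we find by induction that
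\be
\label{cm}
0\le\Delta^{n+1}\varrho\le6\,\Delta^n\varrho~,\qquad n=0,1,2,\dots
\ee
By Bernstein's theorem \cite{widder}, a smooth function $f(N)$ on a half-line $N>N_0$ with $(-1)^nf^{(n)}\ge0$ for all $n$ is the Laplace transform of a positive measure on $[0,\infty)$. With $N=\ln a$ this gives $\varrho=\int a^{-\zeta}d\mu(\zeta)$. By (\ref{cm}), $\int\zeta^na^{-\zeta}d\mu\le6^n\varrho$ for all $n$, so $\mu$ vanishes on $\zeta>6$. Therefore
\be
\label{mix}
\varrho=\int_{[0,6]}a^{-\zeta}\,d\mu(\zeta)~,\qquad
p=\int_{[0,6]}\left(\frac{\zeta}{3}-1\right)a^{-\zeta}\,d\mu(\zeta)~,
\ee
with $\mu$ finite and positive. This is a mixture of non-interacting fluids with constant barotropic indices $w=\zeta/3-1$ in $[-1,1]$.

Conversely, assume (\ref{mix}) and take any $\Lambda\ge0$ and $K\le0$. Let ${\cal C}$ be the set of functions $\int a^{-\zeta}d\nu(\zeta)$, where $\nu$ is a finite positive measure with compact support in $[0,\infty)$. Its members are non-negative, and it is closed under sums, products and $\Delta$. It contains $H^2$, $\varrho+p$ and $\varrho-p$. Although $H$ itself need not belong to ${\cal C}$, the operator
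\be
D^2=H^2\Delta^2+\frac12(\Delta H^2)\,\Delta
\ee
maps ${\cal C}$ into itself. Thus $D^{2m}(\varrho\pm p)\ge0$ and $D^{2m+1}(\varrho\pm p)=H\Delta D^{2m}(\varrho\pm p)\ge0$ for all $m$, and every $E_n$ follows. We conclude:

{\bf (C)} {\it For smooth $\varrho(a)>0$ on $a>a_0$ the following are equivalent: (i) all the $E_n$ hold on the flat solutions (\ref{HL}) for an unbounded set of $\Lambda\ge0$; (ii) all the $E_n$ hold on every solution (\ref{HL}) with $\Lambda\ge0$ and $K\le0$; (iii) the matter is a positive mixture (\ref{mix}) of fluids with constant $-1\le w\le1$.}

This determines the exact range of the statefinders for such matter. Let $K=0$, and include $\Lambda$ in $\varrho$ as a component with $\zeta=0$. The numbers $m_r=\Delta^r\varrho/\varrho$ are the moments of the probability measure $a^{-\zeta}d\mu/\varrho$. They can be computed from $m_0=1$, $m_1=2(1+q)$ and
\be
\label{mrec}
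m_{r+1}=m_1m_r+\Delta m_r~,\qquad
\Delta x_r=x_{r+1}+x_r-r(1+q)\,x_r~,
\ee
where the last relation is the derivative of (\ref{xr}). In particular,
\be
m_2=2(j+3q+2)~,\qquad m_3=2(k+3j-jq+7q+4)~.
\ee
By (\ref{mrec}), $m_r$ equals $2x_{r+1}$ plus a polynomial in the lower statefinders. The lists $(x_2,\dots,x_{r+1})$ and $(m_1,\dots,m_r)$ therefore determine each other, and every probability measure on $[0,6]$ arises from some mixture at a given instant. The solution of the truncated Hausdorff moment problem \cite{moments} states that $m_0,\dots,m_r$ are the moments of a positive measure on $[0,6]$ exactly when the following matrices are positive semidefinite:
\bea
\label{even}
r=2d:&\quad&(m_{b+c})_{b,c=0}^{d}~,\qquad(6m_{b+c+1}-m_{b+c+2})_{b,c=0}^{d-1}~,\\
\label{odd}
r=2d+1:&\quad&(m_{b+c+1})_{b,c=0}^{d}~,\qquad(6m_{b+c}-m_{b+c+1})_{b,c=0}^{d}~.
\eea
So {\it these conditions are necessary and sufficient for $q,j,\dots,x_{r+1}$ to be the statefinders, at one instant, of a flat universe filled with the matter of statement} (C). For $r=2$ they read
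\be
\label{jq}
q+2q^2\le j\le3q+4~.
\ee
The lower bound expresses the familiar fact that the mean barotropic index of a mixture cannot grow during expansion. For $r=3$ and $-1<q<2$ they read
\be
\label{kq}
\frac{(j+3q+2)^2}{1+q}\le k+3j-jq+7q+4\le6(j+3q+2)-\frac{(3q+4-j)^2}{2-q}~.
\ee

The freedom to vary $\Lambda$ is essential in (C). The single flat universe with $H=1+e^{-t}$ has $\varrho+p=2e^{-t}$ and $\varrho-p=6+10e^{-t}+6e^{-2t}$, so it obeys every $E_n$. However, $m_2/m_1^2=(1+e^t)/2$ is less than one for $t<0$, and so its matter is not a mixture (\ref{mix}).

Finally, these inequalities can be confronted with observations. For a flat universe, (\ref{jq}) shows that a measured jerk $j<-1/8$ at any epoch would rule out all the matter of statement (C), whatever the value of $q$. For that matter we also have
\be
k-j(q+3)-2q+1=\frac{m_3-6m_2+9m_1}{2}
=\frac{1}{2\varrho}\int\zeta(\zeta-3)^2a^{-\zeta}\,d\mu\ge0~,
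\ee
with equality only if $\mu$ is concentrated on $\zeta=0$ and $\zeta=3$. The known statefinder characterizations of $\Lambda$CDM \cite{jerk,DG} are differential equations which must hold at all times, whereas within this class one equality at one instant forces the matter to consist of dust and a cosmological constant. Present-day statefinders alone can neither predict nor exclude an SF singularity, since without a restriction on the matter the future of $a(t)$ may be altered freely. It is the persistence of a bound such as (\ref{main}) that excludes one.

\end{document}
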